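# Quantum compiling with an Ising instruction set: depth-optimal Fourier transformation and time-optimal multi-qubit swap

Claude

*Autonomous unpublished manuscript*

## Abstract

An instruction set for a spin chain is judged by the time and error of the circuits compiled from it. On an Ising chain, the variational instruction set of Lu et al. realizes the $N$-qubit quantum Fourier transformation (QFT) with a fitted time slope of 7.65 and an error that grows with $N$. The best explicit circuits we know take time $2N+O(1)$ in the same units. We use instructions that drive all bonds at once, together with fast one-qubit rotations, and obtain the QFT exactly with $2N-1$ instructions in time $N-1/2$. A winding-number argument shows that every circuit on $N$ spins with error at most $1/10$ needs $2N-7$ layers. Adding $o(N)$ initialized spins removes this obstruction. The depth then falls to the optimal $N+o(N)$ and the time to $N/2+o(N)$, with small error on every input. For the $N$-qubit swap circuit, we prove that the shortest time over all control fields is $N/\pi+O(\sqrt N)$.

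## I. Introduction

Compiling turns a quantum algorithm into operations that the hardware can execute, and the choice of these operations sets the running time. Lu, Zhou, Fei and Ran [1] proposed the quantum variational instruction set (QuVIS), whose two- and three-qubit gates are realized by numerically optimized pulses. Their benchmarks are the QFT and the multi-qubit swap on a spin chain. For the QFT, they reduced the fitted time per qubit from 17.41 to 7.65, in units where a controlled-NOT (CNOT) takes $1/2$.

Faster compilations follow from running gates in parallel. The swap network of Fowler et al. [2] has about $2N$ layers of two-qubit gates and takes time about $3N$. Parity networks [3,4] need $4N+O(1)$ CNOT layers, hence time $2N+O(1)$. Initialized spins shorten related networks of commuting phases [5]. Optimal control of the whole unitary gives times slightly below $N-1/2$ for $N\le6$ [6], at a cost exponential in $N$. Approximate QFTs of logarithmic depth exist, but they use measurements and feedforward [7], or else long-range gates, or they fail on some inputs [8].

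Optimal times are known for two-qubit gates [9], whereas the bounds for long chains are loose. The depth bounds of Ref. [10] concern rearrangements of the textbook QFT gates. For arbitrary pulses, the operator entanglement of the QFT [11] and the entangling capacity of a bond [12,13] give a time slope of at least 0.333. For moving one qubit, an Ising soliton takes time $1/2$ per site [14], and geodesic pulses improve on this [15]. Band theory and numerical control suggest that the group velocity sets the limit [16,17], but rigorous bounds for controlled chains have not matched such estimates [18].

Since noise accumulates with time, it is useful to know how much of these gaps can be closed. We treat both benchmarks of Ref. [1] analytically on the same Ising Hamiltonian. We determine the optimal depth of the QFT to leading order, both with and without extra spins, and reduce its time slope from 2 to $1/2$ and 1, respectively. We also determine the optimal time slope of the swap circuit.

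## II. Ising instruction set

In terms of Pauli operators, the chain of Ref. [1] is

$$
H(t)=\frac{\pi}{2}\sum_{j=1}^{N-1}Z_jZ_{j+1}-\pi\sum_{j=1}^N\left[h_j^x(t)X_j+h_j^y(t)Y_j\right].\tag{1}
$$

No bound is placed on the fields. As in Refs. [6,9,13], we count one-qubit rotations as instantaneous. Giving a layer of rotations a duration $\delta$ changes the propagator by at most $\pi N\delta/2$, so strong finite fields approach our times and errors arbitrarily closely. Our lower bounds hold for all fields.

The error $\varepsilon$ is the operator-norm distance between the propagator and the target, up to a global phase. It never exceeds the Frobenius distance used in Ref. [1]. Our exact constructions and lower bounds therefore apply to that distance too.

An *Ising instruction* and its duration are

$$
E(\boldsymbol\theta)=\exp\Big(-\frac i2\sum_j\theta_jZ_jZ_{j+1}\Big),\qquad \tau=\frac1\pi\max_j|\theta_j| .\tag{2}
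$$

It is realized by standard spin echoes [19]. Flipping all spins to the right of bond $j$ changes the sign of that bond alone. Doing so at time $(\tau+\theta_j/\pi)/2$, and again at time $\tau$, produces the angle $\theta_j$.

Controlled-$Z$ (CZ) gates on any set of bonds thus take time $1/2$ in total. Any two-qubit gate takes at most three instructions and time $3/2$. The inverse of a sequence costs the same as the sequence. An instruction can be cut into shorter ones, so sequences on disjoint segments can run concurrently.

Let site $q$ hold the bit $x_q$ of $x=\sum_qx_q2^{N-q}$. The QFT is $F_N|x\rangle=2^{-N/2}\sum_ye^{2\pi ixy/2^N}|y\rangle$. We write $y=\sum_py_p2^{p-1}$, so that $y_p$ ends on site $N+1-p$. Then

$$
e^{2\pi ixy/2^N}=\prod_p(-1)^{x_py_p}\prod_{p<q}e^{i\pi y_px_q/2^{q-p}}.\tag{3}
$$

Our first sequence is the parity network of Refs. [3,4], rescheduled so that CNOTs with a common target share one instruction. Let $P(\phi)=\mathrm{diag}(1,e^{i\phi})$, and let $z_j$ be the bit on site $j$, with $z_0=z_{N+1}=0$.

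1. Apply $P(\pi-\pi/2^j)$ to every site $j$.
2. For $t=1,\dots,2N-1$, do the following.
   - If $t$ is odd, apply $e^{-i\pi X_1/4}$.
   - Update $z_j\leftarrow z_{j-1}\oplus z_j\oplus z_{j+1}$ on all sites with $j\equiv t \pmod 2$ and $j\le\min(t,2N-t)$.
   - Apply $P(-\pi/2^{j+1})$ to each updated site with $j<2N-t$.
3. Repeat step 1.

The updates at a given $t$ are CZ gates conjugated by Hadamard gates on the targets. They form one instruction of duration $1/2$.

**Result 1.** *This sequence realizes $F_N$ exactly, without extra spins, with $2N-1$ instructions in time $T=N-1/2$.*

*Proof.* Set $y_0=x_{N+1}=0$. The $p$-th update of site $j$ occurs at $t=2(p-1)+j$, for $p\le N+1-j$. We show by induction on $t$ that it leaves

$$
z_j=y_p\oplus x_{p+j}.\tag{4}
$$

The input is the case $p=0$. Just before $t=2p-1$, site 1 holds $y_{p-1}\oplus x_p$. Name its value after the rotation $y_{p-1}\oplus y_p$, which defines $y_p$. This transition has amplitude $(-i)^{x_p\oplus y_p}/\sqrt2$. Adding $z_2=y_{p-1}\oplus x_{p+1}$ gives Eq. (4) for $j=1$. For $j\ge2$, the update gives

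$$
(y_p\oplus x_{p+j-1})\oplus(y_{p-1}\oplus x_{p+j-1})\oplus(y_{p-1}\oplus x_{p+j})=y_p\oplus x_{p+j}.
$$

The last update leaves $y_{N+1-j}$ on site $j$, as required. Exactly one path therefore connects $x$ to $y$. Its phase follows from the identities

$$
(-1)^{x_py_p}=i^{x_p+y_p}(-i)^{x_p\oplus y_p},\qquad
\frac{y_px_{p+j}}{2^j}=\frac{y_p+x_{p+j}-(y_p\oplus x_{p+j})}{2^{j+1}} .
$$

Step 2 supplies all factors of Eq. (3) that contain $\oplus$. The remaining phase multiplying $x_q$ is $\pi/2+\sum_{j=1}^{q-1}\pi/2^{j+1}=\pi-\pi/2^q$, which step 1 supplies. The phase multiplying $y_p$ is $\pi-\pi/2^{N+1-p}$, which step 3 supplies. ∎

## III. Benchmark results

Table I compares the QFT compilations. The QuVIS figure comes from simulations with finite fields. The other figures assume instantaneous rotations.

**Table I.** Cost of $F_N$ on the chain (1).

| Scheme | Time | Layers | Error |
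|---|---|---|---|
| Three-qubit QuVIS [1] | fitted slope 7.65 | – | grows with $N$ |
| Swap network [2] | about $3N$ | $2N+O(1)$ | 0 |
| Parity network [3,4] | $2N+O(1)$ | $4N+O(1)$ CNOT | 0 |
| Result 1 | $N-1/2$ | $2N-1$ | 0 |
| Result 2, lower bound on $N$ spins | $0.359N-5$ | $2N-7$ | $\le1/10$ |
| Result 3, $o(N)$ extra spins | $N/2+o(N)$ | $N+o(N)$ | any fixed $\varepsilon$ |

Our lower bounds on time use the quantum-walk picture of operator growth [20], with one refinement that makes it sharp for Eq. (1). Expand an evolving unitary operator in Pauli strings. Consider the strings whose rightmost non-identity factor is on site $j$. Let $\alpha_j^2$ be the total squared coefficient of those ending in $X_j$ or $Y_j$, and $\beta_j^2$ that of those ending in $Z_j$. Put $w_j=\alpha_j^2+\beta_j^2$.

The fields do not change any $w_j$. Bond $j$ rotates each string that anticommutes with $Z_jZ_{j+1}$ into its partner at angular rate $\pi$. This moves the endpoint only between strings ending in $X_j$ or $Y_j$ and strings ending in $Z_{j+1}$. By the Cauchy–Schwarz inequality,

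$$
\dot w_j=I_{j-1}-I_j,\qquad |I_j|\le2\pi\alpha_j\beta_{j+1}.
$$

The two bonds of a site thus draw on different parts of $w_j$. Applying $2uv\le u^2+v^2$ gives, for any $\lambda>1$,

$$
\Big|\frac d{dt}\sum_jjw_j\Big|\le\pi,\qquad
\Big|\frac d{dt}\sum_j\lambda^jw_j\Big|\le\pi\big(\lambda^{1/2}-\lambda^{-1/2}\big)\sum_j\lambda^jw_j.\tag{5}
$$

**Result 2.** *Let $N\ge8$, and suppose $F_N$ is realized on $N$ spins with $\varepsilon\le1/10$. Any circuit doing so has at least $2N-7$ layers. A layer may be an Ising instruction or a set of arbitrary gates on disjoint neighboring pairs. Any choice of fields in Eq. (1) needs time $T\ge0.359N-5$.*

*Proof.* For unitaries with $\|uv-vu\|<2$, define the winding number [21]

$$
\nu(u,v)=\frac1{2\pi i}\mathrm{Tr}\log(uvu^\dagger v^\dagger),
$$

using the principal logarithm. It is continuous, and it is an integer because $\det(uvu^\dagger v^\dagger)=1$. It is even if $u$ and $v$ both act trivially on site $N$, since every eigenvalue then has even multiplicity.

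Let $u_0|x\rangle=e^{2\pi ix/2^N}|x\rangle$ and $v_0=F_N^\dagger u_0F_N$, so that $v_0|x\rangle=|x+1\rangle$. Then $u_0v_0u_0^\dagger v_0^\dagger=e^{2\pi i/2^N}$ and $\nu(u_0,v_0)=1$. Moreover, $\nu(u,v)=1$ whenever

$$
\|u-u_0\|+\|v-v_0\|<1-\pi/2^N.\tag{6}
$$

To see this, join $u_0$ to $u$ and $v_0$ to $v$ by shortest geodesics. Along the way, the commutator has norm at most $2\pi/2^N+2\|u-u_0\|+2\|v-v_0\|<2$.

The unitary $U=\exp[2\pi i(x_1/2+x_2/4+x_3/8+1/16)]$ acts on sites 1 to 3 and satisfies $\|U-u_0\|\le2\sin(\pi/16)<0.391$. Let $W$ be the realized operation. For the pair $(U,W^\dagger UW)$, the left side of Eq. (6) is below $2(0.391)+0.2=0.982$. The right side exceeds $0.987$.

Split $W=W_2W_1$ at any moment. The pair

$$
u=W_1UW_1^\dagger,\qquad v=W_2^\dagger UW_2
$$

is unitarily equivalent to $(U,W^\dagger UW)$, so $\nu(u,v)=1$. Each layer extends a support by at most one site. With $2N-8$ layers or fewer, we can split $W$ so that neither $u$ nor $v$ reaches site $N$. Then $\nu$ is even, a contradiction.

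For the time bound, split at $T/2$ and use Eq. (5) with $\lambda=9$. The part of $u$ or $v$ that acts nontrivially on site $N$ has squared operator norm at most

$$
2^Nw_N\le9^3\,(2/9)^N e^{4\pi T/3}.
$$

If $T<0.359N-5$, this is below $10^{-6}$. Delete that part and take the unitary polar factor, which moves each of $u$ and $v$ by at most $0.002$. Equation (6) still holds after conjugation by $W_1^\dagger$, yet both operators are now trivial on site $N$. This is the same contradiction. ∎

Result 1 is therefore within six layers of the optimum, and the network of Ref. [2] is optimal up to an additive constant among all nearest-neighbor circuits. The proof shows that the influence of the first spins must reach the far end of the chain and return.

This obstruction involves only a few states. If one asks only for high *average* fidelity, the local circuit of Ref. [8] followed by Raussendorf's chain reversal [22] already takes time $N/2+O(\log N)$. That combination has large error on some inputs, and Result 2 shows that no circuit of such depth on $N$ spins can avoid this. A vanishing fraction of extra spins is enough to avoid it.

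**Result 3.** *Let $N^{-1/2}\le\varepsilon\le1$ and $\Delta=N^{2/3}\varepsilon^{-1/3}\,\mathrm{polylog}\,N$. Insert $O(\Delta)$ spins in the state $|0\rangle$ into the chain. Then $F_N$ can be realized with $N+O(\Delta)$ instructions in time $N/2+O(\Delta)$. For every input, the output is within $\varepsilon$ of the ideal state with the extra spins restored.*

The proof is in Sec. S1 of the Supplemental Material. The QFT is first divided into blocks that must be processed in order. Each block then transfers the two observables seen by its neighbors to a short register. These registers meet in the required order while the chain is being reversed.

The depth in Result 3 is optimal to leading order. The input bit $x_N$ decides whether the first output qubit is $|+\rangle$ or $|-\rangle$, so $N-1$ layers are necessary for $\varepsilon\le1/10$ even with extra spins.

The second benchmark of Ref. [1] is the swap circuit $S_N=\mathrm{SWAP}_{N-1,N}\cdots\mathrm{SWAP}_{1,2}$. It moves the first qubit to the end and shifts every other qubit by one site.

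**Result 4.** *The shortest time in which $S_N$ can be realized exactly on $N$ spins satisfies*

$$
\frac{N-1}{\pi}\le T\le\frac N\pi+O(\sqrt N).\tag{7}
$$

*Allowing an error $\varepsilon\le1/10$ still requires $T\ge N/\pi-O(N^{1/3})$.*

*Proof of the lower bounds.* The circuit maps $Z_1$ to $Z_N$, so $\sum_jjw_j$ rises from 1 to $N$. The first inequality in Eq. (5) gives $T\ge(N-1)/\pi$. With $\varepsilon\le1/10$, the final operator is within $0.2$ of $Z_N$, so $w_N\ge1/2$. The second inequality, with $\lambda=e^{2\kappa}$, gives $2\pi T\sinh\kappa\ge2\kappa(N-1)-\ln2$. Take $\kappa=N^{-1/3}$. ∎

The matching sequence is constructed in Sec. S2. The optimal slope is thus $1/\pi\simeq0.318$, compared with $3/2$ for consecutive SWAP gates and $1/2$ for the soliton of Ref. [14]. It is the inverse of the largest group velocity of the critical Ising chain. No control field exceeds this speed, and it is attained with zero error while all other spins hold arbitrary data.

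## IV. Summary

With instructions that drive all bonds at once, the QFT on an Ising chain takes time $N-1/2$ exactly, or time $N/2+o(N)$ approximately with $o(N)$ extra spins. The corresponding depths, $2N-1$ and $N+o(N)$, are optimal to leading order in their respective settings. The multi-qubit swap has optimal time slope $1/\pi$.

We have not determined the optimal *time* slope of the QFT under arbitrary pulses. Without extra spins it lies between 0.359 and 1. Result 3 is asymptotic, and it controls the operator norm rather than the Frobenius distance of Ref. [1]. Bounded fields and Heisenberg interactions remain to be treated.

## References

1. Y. Lu, P.-F. Zhou, S.-M. Fei and S.-J. Ran, arXiv:2203.15574.
2. A. G. Fowler, S. J. Devitt and L. C. L. Hollenberg, Quantum Inf. Comput. **4**, 237 (2004).
3. B. Klaver et al., arXiv:2408.10907.
4. F. Dreier et al., arXiv:2501.14020.
5. C. Xu, Z. Liu and Z. Li, arXiv:2612.25005.
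6. T. Schulte-Herbrüggen, A. Spörl, N. Khaneja and S. J. Glaser, Phys. Rev. A **72**, 042331 (2005).
7. E. Bäumer, D. Sutter and S. Woerner, arXiv:2504.20832.
8. G. D. Kahanamoku-Meyer, J. Blue, T. Bergamaschi, C. Gidney and I. L. Chuang, arXiv:2505.00701.
9. N. Khaneja, R. Brockett and S. J. Glaser, Phys. Rev. A **63**, 032308 (2001).
10. D. Maslov, arXiv:quant-ph/0703211.
11. J. Tyson, J. Phys. A **36**, 6813 (2003).
12. A. M. Childs, D. W. Leung, F. Verstraete and G. Vidal, Quantum Inf. Comput. **3**, 97 (2003).
13. A. Bapat, E. Schoute, A. V. Gorshkov and A. M. Childs, arXiv:2003.02843.
14. N. Khaneja and S. J. Glaser, Phys. Rev. A **66**, 060301 (2002).
15. H. Yuan, S. J. Glaser and N. Khaneja, Phys. Rev. A **76**, 012316 (2007).
16. M. Murphy, S. Montangero, V. Giovannetti and T. Calarco, arXiv:1004.3445.
17. S. Ashhab, P. C. de Groot and F. Nori, arXiv:1202.5872.
18. J. M. Epstein and K. B. Whaley, arXiv:1612.04767.
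19. M. D. Bowdrey, J. A. Jones, E. Knill and R. Laflamme, arXiv:quant-ph/0506006.
20. C.-F. Chen and A. Lucas, arXiv:2105.09960. For the shift on a ring, see C. Yin, A. Lucas and D. T. Stephen, arXiv:2402.07990.
21. R. Exel and T. Loring, Proc. Amer. Math. Soc. **106**, 913 (1989). The example $(u_0,v_0)$ is due to D. Voiculescu, Acta Sci. Math. **45**, 429 (1983).
22. R. Raussendorf, Phys. Rev. A **72**, 052301 (2005).
23. D. Coppersmith, arXiv:quant-ph/0201067.
24. T. J. Osborne and N. Linden, Phys. Rev. A **69**, 052315 (2004).
25. N. Y. Yao et al., Phys. Rev. Lett. **106**, 040505 (2011).

## Supplemental material

### S1. Proof of Result 3

We write $\tilde O$ for bounds up to powers of $\log N$. With a large constant $C$, choose

$$
m=\Theta\big((\varepsilon N)^{1/3}\big)\ \text{odd},\quad b=\lfloor N/m\rfloor,\quad L=\lceil Cm/\varepsilon\rceil,\quad k=\lceil\log_2(CN/\varepsilon)\rceil .
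$$

For large $N$ we have $3k\le L\ll b$, and both $b$ and $mL$ are $O(N^{2/3}\varepsilon^{-1/3})$. Divide the data into $m$ blocks of length $b$, with the remainder added to the middle block. Flank each block with $O(L)$ extra spins, symmetrically under reflection of the chain. The chain then has $n=N+O(mL)$ sites.

**Block form.** Within a block, let $b$ denote its own length and put $B=2^b$. Define the observables

$$
\xi=\hat x/B,\qquad \eta=\hat y/B=F_b^\dagger\xi F_b .
$$

Let $C_i$ be the textbook QFT circuit on block $i$ without its final reversal. Its $p$-th stage, a Hadamard gate followed by controlled phases, turns $x_p$ into $y_p$.

In Eq. (3), the phases between blocks $i$ and $i+1$ add up to $2\pi$ times the output fraction of block $i$ times the input fraction of block $i+1$. The phases between block $i$ and all later blocks add up to $O(2^{-b})$, and we drop them, as in Refs. [8,23]. Moving each $C_i$ to the end of the circuit gives

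$$
F_N=\mathcal R\Big(\bigotimes_iC_i\Big)G_{m-1}\cdots G_1+O(m2^{-b}),\qquad G_i=e^{2\pi i\,\eta_i\xi_{i+1}},\tag{S1}
$$

where $\mathcal R$ reverses the chain. The gates $G_i$ do not commute, because $\xi$ and $\eta$ do not.

**Compression lemma.** *There is an isometry $J$ that adds a register of $O(L)$ spins, the carrier, to a block. There are Hermitian contractions $\xi'$ and $\eta'$, acting only on the carrier, such that*

$$
\|J\xi-\xi'J\|+\|J\eta-\eta'J\|=O(1/L+b2^{-k}).\tag{S2}
$$

*Proof.* We use *soft records*. Fix nodes on a line or circle. For a point $s$ lying a fraction $t$ of the way from node $i$ to the next node $i'$, put

$$
|\chi(s)\rangle=\cos(\pi t/2)|i\rangle+\sin(\pi t/2)|i'\rangle .
$$

If the nodes are at least $d$ apart, this vector is Lipschitz with constant $\pi/2d$. Node $i$ occurs only when $s$ lies strictly between the neighbors of $i$.

*Step 1: record the scale of $x$.* Let $\rho(x)=\min(2x+1,\,2B-2x-1)$. This is twice the cyclic distance from $x$ to the jump of $\xi$. Let $J_1$ append a soft record $q$ of $\max(1,L^{-1}\log_2\rho)$, with the positive integers as nodes.

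For $x\ne x'$ with $\rho\neq\rho'$,

$$
|\eta_{xx'}|=\frac1{2B|\sin(\pi(x-x')/B)|}\le\frac1{2|\rho-\rho'|}.
$$

The vector-valued matrix elements of $J_1\eta-\eta J_1$ therefore have norm $O(1/L)\,\mathcal K(\rho,\rho')$, where $\mathcal K=\ln(\rho/\rho')/(\rho-\rho')$. They vanish when $\rho=\rho'$. Since $\mathcal K$ decreases in $\rho'$,

$$
\sum_{\rho'\ge1}\frac{\mathcal K(\rho,\rho')}{\sqrt{\rho'}}\le\int_0^\infty\frac{\mathcal K(\rho,s)}{\sqrt s}\,ds=\frac{\pi^2}{\sqrt\rho}.
$$

Each value of $\rho$ occurs twice, so Schur's test gives $\|J_1\eta-\eta J_1\|=O(1/L)$.

Put $\sigma_q=2^{-(q-1)L}$ and $M_q=\min(B,2^{(q+1)L+1})$. Record $q$ implies $\rho<2^{(q+1)L}$. For $q\ge2$ it also implies $\rho>1/\sigma_q$. On these values of $x$, the observable $\xi$ is determined by $x\bmod M_q$.

Interpolating linearly across the omitted values gives an $M_q$-periodic function $f_q$ with values in $[0,1]$. For $q\ge2$ it has slope $O(\sigma_q)$ and $O(1)$ corners per period. With $f=\sum_q|q\rangle\langle q|\otimes f_q(\hat x)$, we have $J_1\xi=fJ_1$ exactly.

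*Step 2: record $y$.* For $q\ge2$, put $Y_q=2^k\sigma_qB$. Let $J_2$ append a soft record $c$ of $\hat y$ on the circle $\mathbb Z_B$. The nodes are $0$, $\pm Y_q$ and the multiples of $2^{-k}B$. They are at least $Y_q$ apart because $L\ge3k$. For $q=1$, set $c=0$ and $Y_1=B/2$.

The isometry $J_2$ commutes with $\eta$. It also commutes with $f$ when $q=1$. For $q\ge2$, expand $f_q$ in the functions $e^{2\pi irx/M_q}$ with $|r|\le M_q/2$. Two summations by parts bound the coefficients with $r\neq0$ by $O(\sigma_qM_q/r^2)$. The $r$-th function shifts $y$ by $|r|B/M_q$. Hence

$$
\|J_2f-fJ_2\|=O\Big(\max_q\sum_{r=1}^{M_q/2}\frac{\sigma_qM_q}{r^2}\,\frac{rB}{M_qY_q}\Big)=O(b2^{-k}).
$$

*Step 3: extract the observables.* We define an isometry $J_3$ separately for each pair $(q,c)$.

If $c\ne0$, then $y$ lies in a short interval that does not cross the jump of $\eta$. Thus $\eta=c/B+O(2^{-k})$ on the range of $J_2$, with $c$ read in $(0,B)$. Let $J_3$ write $f_q(x)$ to $k$ bits into the carrier. Take this number as $\xi'$, and take $\eta'=c/B$.

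If $c=0$, then $\eta=g(y\bmod2Y_q)$ on the range of $J_2$. Here $g(s)=s/B$ for $s<Y_q$, and $g(s)=1-(2Y_q-s)/B$ otherwise. Put $n_1=\log_2(B/M_q)$ and $n_2=\log_2(2Y_q)$. Call spins $n_1+1,\dots,n_2$ the *window*. It contains at most $2L+k+2$ spins. Let $J_3$ apply the first $n_1$ stages of the textbook QFT and then swap the window into the carrier.

Those stages leave $x\bmod M_q$ unchanged. The bits beyond the window change $f_q$ by $O(\sigma_qB/Y_q)=O(2^{-k})$, and there are no such bits for $q=1$. We therefore take $\xi'=f_q(2^{b-n_2}\hat u)$, where $\hat u$ is the integer held in the window.

The bits $y_1,\dots,y_{n_1}$ change $g$ by less than $1/M_q\le2^{-k}$. The bits $y_{n_1+1},\dots,y_{n_2}$ are the output of a QFT on the window alone, because all subsequent gates of the textbook circuit commute with them. We therefore take $\eta'=g(2^{n_1}\hat v)$, where $\hat v$ is the Fourier conjugate of $\hat u$.

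In both cases, $\|J_3f-\xi'J_3\|$ and $\|(J_3\eta-\eta'J_3)J_2\|$ are $O(2^{-k})$. Setting $J=J_3J_2J_1$ and adding the errors proves Eq. (S2). ∎

Let $G_i'=e^{2\pi i\eta_i'\xi'_{i+1}}$. Duhamel's formula and Eq. (S2) give

$$
\Big\|G'_{m-1}\cdots G'_1\bigotimes_iJ_i-\Big(\bigotimes_iJ_i\Big)G_{m-1}\cdots G_1\Big\|=O(m/L+N2^{-k}).\tag{S3}
$$

**Cost of compression.** Up to errors $O(2^{-k})$, the isometry $J$ takes $\tilde O(b)$ nearest-neighbor layers, and $G_i'$ takes $\tilde O(L)$ layers when the two carriers are adjacent.

- Each angle or function value above is determined to this precision by the length of the leading run of equal bits of a register and the next $O(k)$ bits. A workspace of $\tilde O(1)$ spins is swapped along the register, reads these data, does the arithmetic and uncomputes it. Step 2 is conjugated by the block circuit $C_i$.
- A conditional QFT is truncated to phases of range $O(k)$ [23]. It then has $\tilde O(1)$ gates per spin, and the same moving workspace controls them.
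- To extract the window, slide the carrier along the block in $O(b)$ layers. At each of the $O(b/L)$ possible windows, apply a conditional swap in $\tilde O(L)$ layers. Then slide the carrier back.
- For $G_i'$, apply the conditional QFT to the window held in carrier $i$, evaluate $\eta_i'$ and $\xi'_{i+1}$, apply the phase and uncompute.

**Running the gates during the reversal.** Let $\Lambda$ consist of CZ gates on all bonds followed by Hadamard gates on all sites. It is one instruction of duration $1/2$. For $0\le j\le n$, define $\mathsf l_j=X_jZ_{j+1}$ and $\mathsf r_j=Z_jX_{j+1}$, omitting factors outside the chain. Conjugation by $\Lambda$ sends $Z_j\to X_j$ and $X_j\to X_{j-1}Z_jX_{j+1}$. It therefore acts as the cycle

$$
\mathsf l_n\to\cdots\to\mathsf l_0\to\mathsf r_0\to\cdots\to\mathsf r_n\to\mathsf l_n .
$$

After $n+1$ steps, $\mathsf l_j$ and $\mathsf r_{n-j}$ are exchanged. These operators generate all Pauli strings, so $\Lambda^{n+1}=\mathcal R$ up to a phase. This is Raussendorf's reversal [22].

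Let each carrier have $w=O(L)$ qubits, including workspace. Place carrier $i$ on every third site of $s_i+1,\dots,s_i+3w$, among the extra spins of its block. On each triple $(j,j+1,j+2)$, a Clifford gate maps the Pauli operators $X$ and $Z$ of the carrier qubit to the anticommuting pair $(\mathsf l_j,\mathsf l_{j+1})$. The encoded carriers then move rigidly to the left, reflect at the end and move to the right.

Consider step $t_i=\lfloor(s_i+s_{i+1})/2\rfloor$. Since $s_{i+1}-s_i\ge b\gg w$, carrier $i$ has fully reflected and occupies sites $t_i-s_i-3w,\dots,t_i-s_i-1$. Carrier $i+1$ is still moving left and begins at site $s_{i+1}+1-t_i$. The two are disjoint and at most two sites apart.

At this step, pause the reversal, decode the two carriers triple by triple, apply $G_i'$ and encode them again. This takes $\tilde O(L)$ layers. The times $t_i$ increase with $i$. After a final decoding at the mirrored positions, the total operation is $\mathcal R\,G'_{m-1}\cdots G'_1$.

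**Assembly.** Apply the circuits for $J_i$ in parallel and run the reversal with its pauses. Then apply the mirror images of the inverse circuits for $J_i$, followed by the mirror images of the $C_i$. The latter take $O(b)$ layers by Result 1 and a reversal within each block.

By Eqs. (S1) and (S3), the error is $O(m/L+N2^{-k}+m2^{-b})$, which is at most $\varepsilon$ for large $C$. The reversal uses $n+1$ instructions of duration $1/2$. Everything else uses $\tilde O(b+mL)$ instructions of duration at most $1/2$. This proves Result 3. ∎

### S2. Upper bound in Result 4

Wave-packet transport [24] and parity encoding against an unknown background [25] are established ideas. Here we need packets that move without error at nearly the limiting speed, and we must restore the background afterwards.

On a segment of $n$ sites, define the Majorana operators $\gamma_j=X_1\cdots X_{j-1}Z_j$ and $\gamma_j'=X_1\cdots X_{j-1}Y_j$. Then

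$$
X_j=i\gamma_j\gamma_j',\qquad Z_jZ_{j+1}=i\gamma_j'\gamma_{j+1}.
$$

Real combinations of these operators transform as vectors in $\mathbb R^{2n}$. Rotations in the planes $(\gamma_j,\gamma'_j)$ are free. The instruction (2) rotates each plane $(\gamma'_j,\gamma_{j+1})$ by the angle $\theta_j$.

**An exactly moving packet.** Let $\ell=\lceil\sqrt n\rceil$, with $n$ large. Let $p(z)\propto(\ell-|z|)_+^4$ have unit integral, where $(\cdot)_+$ is the positive part. A *packet at $c$* is a vector whose squared norm on site $j$ is $\int_{j-1/2}^{j+1/2}p(z-c)\,dz$. We move it from $c$ to $c+s$, where $s=1/\ell$, with one instruction.

Put $g(z)=p(z-c-s/2)$ and $h=(1-s)/2$. For each bond $j$, define

$$
A(z)=\int_j^zg,\qquad A'(z)=\int_z^{j+1}g .
$$

Free rotations give $(\gamma_j',\gamma_{j+1})$ the components $(\sqrt A,\sqrt{A'})$ evaluated at $z=j+1-h$, on all bonds at once. The same expressions evaluated at $z=j+h$ describe a packet at $c+s$. Since $A+A'$ is independent of $z$, the change is a rotation. Differentiating its polar angle gives

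$$
|\theta_j|=\int_{j+h}^{j+1-h}\frac{g(z)\,dz}{2\sqrt{A(z)A'(z)}},\tag{S4}
$$

where points with $g(z)=0$ do not contribute.

On this range, $A\ge\int_{z-h}^zg$ and $A'\ge\int_z^{z+h}g$. If $z$ is within $h$ of the peak, then $g\ge(1-s)^4g(z)$ on both intervals. This gives $\sqrt{AA'}\ge(1-s)^4hg(z)$.

Otherwise, let $r$ be $h$ divided by the distance from $z$ to the nearer edge of the support. Direct integration gives

$$
\frac{AA'}{h^2g(z)^2}\ge\frac{[(1+r)^5-1]\,[1-(1-r)_+^5]}{25r^2}\ge1 .
$$

For the last inequality, the numerator equals $25r^2+10r^6-5r^8+r^{10}$ when $r\le1$. It is at least $10r^2+10r^3+5r^4$ when $r\ge1$.

Equation (S4) now gives $|\theta_j|\le s(1-s)^{-5}$. The packet therefore advances one site in time at most $(1-s)^{-5}/\pi$.

**Moving a qubit.** Three packets with centers $3\ell$ apart use disjoint sites and bonds, so they can move simultaneously. By QR elimination, $O(\ell)$ rotations of adjacent coordinates map $\gamma_1,\gamma_1',\gamma_2$ to three such packets near the left end. This takes time $O(\ell)$. After transport, the same method maps the packets to $\gamma_{n-1},\gamma'_{n-1},\gamma_n$. Consequently,

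$$
X_1\to X_{n-1},\qquad Z_1Z_2\to Z_{n-1}Z_n .
$$

Precede this operation by a CNOT from site 2 to site 1. Follow it by a CNOT from site $n$ to site $n-1$ and by $\mathrm{SWAP}_{n-1,n}$. The resulting unitary $W_n$ maps $X_1\to X_n$ and $Z_1\to Z_n$ exactly. Its duration is

$$
t(n)\le\frac{n}{\pi(1-1/\ell)^5}+O(\ell)=\frac n\pi+O(\sqrt n).
$$

**Restoring the other qubits.** The unitary $D_n=S_nW_n^\dagger$ commutes with $X_n$ and $Z_n$, so it acts trivially on site $n$. It can be realized on sites $1,\dots,n$ in time at most $t(n)+3n/2$. Because it commutes with $\mathrm{SWAP}_{n,n+1}$,

$$
S_N=\big(D_n\otimes S_{N-n}\big)\,\mathrm{SWAP}_{n,n+1}\,W_n ,
$$

where $S_{N-n}$ acts on the last $N-n$ sites. The two tensor factors run concurrently. The total time thus obeys

$$
T(N)\le t(n)+\tfrac32+\max\big\{T(N-n),\ t(n)+\tfrac32n\big\}.
$$

Take $n=\lfloor N/8\rfloor$. The second entry of the maximum is at most $0.228N+O(\sqrt N)$. For large $N$ this is below $(N-n)/\pi\ge0.278N$.

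Assume inductively that $T(N')\le N'/\pi+C\sqrt{N'}$ for all $N'<N$. Then

$$
T(N)\le N/\pi+C\sqrt{N-n}+O(\sqrt N)\le N/\pi+C\sqrt N
$$

for a sufficiently large constant $C$. Small $N$ are covered by consecutive SWAP gates. This proves the upper bound in Eq. (7). ∎
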